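# Bivariate asymptotics without guessing: positive linear recurrences with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of arrays $E(n,k)$ defined by linear recurrences whose coefficients are positive and may depend on both indices, for instance polynomially. Under conditions that can be read off the coefficients, the directions $k/n$ split into finitely many intervals, and on each of them we obtain an asymptotic equivalent. Its growth rate, exponent and amplitude are computed from a planar vector field. Neither a generating function nor a guessed formula is needed. We also treat recurrences with a wall, where a stretched exponential appears on a whole interval of directions.

## 1 Introduction

The subject of this paper is the *asymptotic enumeration* of families with two parameters, starting from nothing but a *linear recurrence*.

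In one variable, the Birkhoff–Trjitzinsky theory [3] describes the solutions of linear recurrences with polynomial coefficients. In two variables, constant coefficients are the domain of *analytic combinatorics in several variables* [19]. Variable coefficients lead to differential equations for the generating function, and these can rarely be solved. Rigorous results, such as those on Stirling numbers, Eulerian numbers and linear urns, mostly rest on solvable cases [9, 14, 18]. Graham, Knuth and Patashnik asked for a general theory even for two terms with linear coefficients [13, Problem 6.94]. The *ray method* of Keller and his coauthors [12, 15] applies widely, but it is formal.

Elvey Price, Fang, Louf and Wallner [7] recently proposed to work on the recurrence itself, by means of a *random walk*. Their general theorem is conditional: one must first guess an approximate solution that is accurate up to the boundary, and then verify it. This has been done for unicellular maps [7] and for one-part monotone Hurwitz numbers [1]. The conclusion of [7] raises three problems on linear recurrences:

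- to decide which recurrences with coefficients polynomial in $n$ obey the ansatz $n^{c\theta n+d}e^{nf(\theta)}J(\theta)$, where $\theta=k/n$;
- to treat recurrences with a wall;
- to find a general framework.

We address all three for positive recurrences, and we let the coefficients depend on *both* indices. Our main result, Theorem 1, needs the degrees of the coefficients to be balanced, which is automatic for two terms, and a mild condition at the boundary. It states that, away from finitely many directions,
$$E(n,k)\sim n^{d_1n+d_2k}\,n^{\alpha}L(n)\,e^{nf(k/n)}J(k/n).$$
Here $f$, $\alpha$ and $J$ are given by explicit rules, $J$ up to a constant factor, and $L$ is slowly varying. The factor $L$ equals $1$ except in degenerate cases, which the theorem also covers. Theorem 2 is the counterpart for walls. Theorem 3 allows unbalanced degrees in the class of [7], and shows that the ansatz can then fail.

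The results are stated in Section 2 and the ideas are explained in Section 3. Section 4 studies the vector field, and Section 5 proves a local limit theorem for a weighted walk. Sections 6 and 7 deduce Theorem 1. Sections 8 and 9 prove Theorems 2 and 3. Section 10 discusses related work and the limits of the method.

## 2 Main results

### 2.1 The recurrences

Let $S\subset\mathbb Z_{\ge1}\times\mathbb Z$ be a finite set of *steps* $s=(i,j)$, whose slopes $j/i$ range from $\theta_-$ to $\theta_+>\theta_-$. After rescaling the indices, we may assume that the $i$ are coprime and that the $j$ are coprime. Let $\mathbb L$ be the lattice generated by $S$, and $D$ its index in $\mathbb Z^2$.

We take either $I=[\theta_-,\theta_+]$, or $I=[0,\theta_+]$ with $\theta_-<0<\theta_+$. An end $\theta_\pm$ of $I$ is an *edge*. In the second case the end $0$ is a *wall*. A point $x=(n,k)$ has *level* $n$ and *direction* $\theta=k/n$. Let $\mathcal C$ consist of the origin and the points of $\mathbb L$ with $n\ge1$ and $\theta\in I$. We set $E(0,0)=1$, $E=0$ outside $\mathcal C$, and
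$$E(x)=\sum_{s\in S}c_s(x)E(x-s)\qquad\text{for }x\in\mathcal C\setminus\{0\}.\tag{1}$$

**Condition A (Balanced degrees).** There are a linear form $d(i,j)=d_1i+d_2j$ and functions $a_s,b_s$, analytic on $I$, such that uniformly on $\mathcal C$
$$c_s(n,k)=n^{d(s)}\big(a_s(\theta)+b_s(\theta)/n+O(n^{-2})\big).$$
The steps with $a_s\not\equiv0$, called *main* steps, generate $\mathbb L$ and attain both slopes $\theta_\pm$.

**Condition B (Positivity).** If $x$ and $x-s$ lie in $\mathcal C$, then $c_s(x)\ge0$, with strict inequality for main steps. For main steps, $a_s>0$ on the interior $I^\circ$ and at a wall. At each edge, either all main $a_s$ are positive, or $a_s$ vanishes for every step parallel to that edge.

Dividing $E(x)$ by $n^{d(x)}$ preserves both conditions. It replaces $d$ by $0$ and multiplies $a_s$ by $e^{-i(d_1+d_2\theta)}$. **We assume from now on that $d=0$**, except in Theorem 3.

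### 2.2 The flow

Define $\Lambda(\theta,p)$ by requiring that the numbers
$$\pi_s=a_s(\theta)\,e^{jp-i\Lambda}$$
sum to $1$. Write $\langle\cdot\rangle$ for the mean under $\pi$, and set $\iota=\langle i\rangle$ and $B=\sum_sb_s(\theta)e^{jp-i\Lambda}$. With $\bar\jmath=j-i\Lambda_p$, differentiation gives
$$\iota\Lambda_p=\langle j\rangle,\quad \iota\Lambda_\theta=\Big\langle \frac{a_s'}{a_s}\Big\rangle,\quad \iota\Lambda_{pp}=\langle\bar\jmath^{\,2}\rangle,\quad \iota\Lambda_{\theta p}=\Big\langle\Big(\frac{a_s'}{a_s}-i\Lambda_\theta\Big)\bar\jmath\Big\rangle.\tag{2}$$
For $\theta\in I^\circ$ and at a wall, $H=\Lambda-\theta p$ is strictly convex in $p$. It attains its minimum $\ell(\theta)$ at a point $p_0(\theta)$. The asymptotics are governed by the flow
$$\dot\theta=\Lambda_p-\theta,\qquad \dot p=-\Lambda_\theta\tag{3}$$
and by the function
$$F(\theta)=-\Lambda_\theta(\theta,p_0(\theta)).$$
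The recurrence is *flat* if $F\equiv0$, and then we put $f=\ell$. If it is not flat and there is a wall, **we assume $F(0)\ne0$**.

Suppose that the recurrence is not flat. A *source* is a zero of $F$ in $I^\circ$ (an *inner* source), or an end of $I$, such that $F>0$ just to its right or $F<0$ just to its left. An inner source is *simple* if $F'\neq0$ there. An edge source is simple if $F$ has a nonzero limit there.

On each side where the sign condition holds, the source emits one orbit of (3); see Proposition 4. We follow this orbit as long as $\dot\theta\ne0$ and $\theta\in I^\circ$, and call the result an *arc*. It is the graph of a function $p=P(\theta)$. Let $f(\theta)$ be the largest of $\ell(\theta)$ and the values $H(\theta,P(\theta))$ of the arcs above $\theta$. The *phase* of an arc is the set where it alone attains this maximum, provided that this set is nonempty.

Evaluating at $p=-f'(\theta)$, put
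$$v=\Lambda_p-\theta,\qquad A=\frac1\iota\Big(B+\frac{f''}2\big\langle(j-\theta i)^2\big\rangle\Big).$$
The amplitude will solve the transport equation
$$v\,J'/J=A-\alpha.\tag{4}$$
At an inner source, the linearisation of (3) has eigenvalues $\mu\ge0$ and $-1-\mu$, where $\mu(1+\mu)=\Lambda_{pp}F'$. Evaluating at the source, we set
$$\alpha^*=\frac B\iota+\frac{\Lambda_{\theta p}-1-\mu}2\quad\text{(inner source)},\qquad \alpha^*=\frac B\iota-\frac12\quad\text{(edge }\theta_\pm,\ p\to\pm\infty).\tag{5}$$
A phase is *resonant* if its source is inner, and the arc of the phase on the other side of the source converges to it along the eigendirection of $-1-\mu$.

### 2.3 Statements

All equivalents hold as $n\to\infty$ with $(n,k)\in\mathcal C$. Those stated on an interval are uniform for $\theta=k/n$ in its compact subsets.

**Theorem 1 (Bivariate asymptotics).** *Assume Conditions A and B. If the recurrence is not flat, the phases are finitely many open intervals, which cover $I$ up to a finite set. On each phase whose source is not a wall,*
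$$E(n,k)\sim n^{\alpha}L(n)\,e^{nf(\theta)}J(\theta),\tag{6}$$
*where $\alpha$ is a constant, $L$ is slowly varying, and $J$ is a positive solution of (4). Moreover:*

1. *If the phase is not resonant, then $\alpha=\alpha^*$. If in addition its source is simple, then $L=1$. When this source is inner, (6) holds across it, with $f$ and $J$ analytic.*
2. *If the phase is resonant, then $\alpha=\alpha^*+\frac{\mu}{1+\mu}\max(0,\alpha'-\alpha^*+\frac12)$. Here $\alpha'$ is the exponent of the incoming phase, or $-\infty$ if that phase comes from a wall.*

*If the recurrence is flat, then $E(n,k)\sim n^{A(\theta)}e^{nf(\theta)}J(\theta)$ on $I^\circ$, with $J$ positive and continuous.*

Suppose now that a wall is the source of a phase, and evaluate $\pi,\iota,B,\Lambda_{pp},F$ at $(0,p_0(0))$. Put $\omega=(2F/\Lambda_{pp})^{1/3}$ and $\lambda=F/\omega$. Let $0>\zeta_1>\zeta_2>\cdots$ be the zeros of the Airy function.

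Consider the centred walk started at $k\ge0$ whose increments are $-j$, drawn from $\pi$. Let $V(k)$ be $k$ minus the mean of its first negative value. Define $\hat V$ likewise with increments $+j$, and let $k_0=\lim_{k\to\infty}(\hat V(k)-k)$. Set
$$\beta=\frac1\iota\Big(B+\frac12\Big\langle j\frac{a_s'}{a_s}\Big\rangle\Big)+F\Big(k_0+\frac{\langle j^3\rangle}{6\langle j^2\rangle}\Big).\tag{7}$$

**Theorem 2 (Walls).** *There is a constant $C>0$ such that, uniformly for $k=O(n^{1/3})$,*
$$E(n,k)\sim C\,n^{\beta-1/6}\,e^{n\ell(0)-kp_0(0)+3\lambda\zeta_1n^{1/3}}\operatorname{Ai}\big(\zeta_1+\omega V(k)n^{-1/3}\big).\tag{8}$$
*Let $t(\theta)$ be the time the arc takes to go from the wall to $\theta$. On the whole phase,*
$$E(n,k)\sim n^{\beta-1/3}\exp\Big(nf(\theta)+3\lambda\zeta_1\big(ne^{-t(\theta)}\big)^{1/3}\Big)J(\theta),\tag{9}$$
*where $J$ is a positive solution of (4) with $\alpha=\beta-1/3$.*

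Finally, suppose that there is no wall and that the $c_s$ are positive rational functions of $n$ alone, of arbitrary degrees $d_s$. Interpolate them by smooth positive functions on $[0,\infty)$, rational for large arguments. In this setting we define $\Lambda(r,p)$ and $\iota(r,p)$ from $\pi_s=c_s(r+i/2)e^{jp-i\Lambda}$.

**Theorem 3 (Arbitrary degrees).** *Let $d$ be a linear form with $d_s\le d(s)$ for all $s$. Suppose that the set $S_0$ of steps with equality generates $\mathbb L$. On the open interval spanned by the slopes of $S_0$,*
$$E(n,k)\sim C\,\Big(\iota(n,p)\int_0^n\Lambda_{pp}\,dr\Big)^{-1/2}\exp\Big(\int_0^n\Lambda\,dr-pk\Big),\qquad\text{where }p\text{ solves }\int_0^n\Lambda_p\,dr=k.$$
*Here $C>0$ is a constant if $d_2\ne0$, and a continuous function of $p$ if $d_2=0$.*

**Remark (The ansatz of [7]).** For balanced coefficients that depend only on $n$, we have $F\equiv d_2$. If $d_2\ne0$ and there is no wall, there is one phase, with a simple edge source, so the ansatz holds. For the Harer–Zagier recurrence, (5) gives $\alpha=-2$, as in [7]. If $d_2=0$, the exponent may depend on $\theta$.

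Without balance the ansatz can fail. Take $\sum_kE(n,k)z^k=\prod_{m\le n}(1+mz)(1+m^2z)$ and $1<\theta<2$. In Theorem 3, $e^p$ has order $1/n$, and $\int_0^n\log(1+r^2e^p)\,dr$ contains the term $\pi e^{-p/2}$. This produces a factor $e^{c(\theta)\sqrt n}$.

**Remark (Triangles and urns).** Theorem 1 covers every Graham–Knuth–Patashnik triangle $E(n,k)=c_0E(n-1,k)+c_1E(n-1,k-1)$ with positive affine $c_0,c_1$. If $c_0$ depends only on $n-k$, or $c_1$ only on $k$, one first divides it out, and Condition B then holds. The theorem also gives sharp local large deviations for every Hill–Lane–Sudderth urn with an analytic urn function $[0,1]\to(0,1)$. Logarithmic asymptotics for these urns are in [10].

**Remark (An irrational exponent).** Let $E(n,k)=(n^2+k(n-k))\,(E(n-1,k)+E(n-1,k-1))$. After division by $n!^2$, we have $\Lambda=\log(1+\theta-\theta^2)+\log(1+e^p)$ and $B=0$. The only source is $1/2$, with $\mu(1+\mu)=2/5$. Hence
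$$E(n,n/2)\sim C\,n!^2\,(5/2)^n\,n^{-(1+\sqrt{13/5})/4}.$$

## 3 Informal proof ideas: follow the ray forwards

**Rays.** The number $E(N,N\theta)$ is a sum over weighted lattice paths. The dominant paths follow a curve $k=n\theta_t$, where $t=\log(n/N)$ and $\theta_t$ solves (3). As $t\to-\infty$, the direction of this curve tends to a source.

**A forward walk.** The walk of [7] runs backwards from the target, and needs an approximate solution on a whole region. We instead tilt the weights so that a walk started at the origin typically follows the ray. This only requires a second-order expansion along one curve. The errors are summable over the levels, so the total mass of the walk converges. A local limit theorem turns this mass into the value at the target.

**Two special cases.** In a resonant phase, extra mass enters from the neighbouring phase at intermediate levels. At a wall, the ray stays on the wall until level $Ne^{-t(\theta)}$, and the cost of this confinement is the stretched exponential.

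Below, $c$ and $C$ denote positive constants that may change from line to line. We write $\|\cdot\|_n$ and $(\cdot,\cdot)_n$ for the $\ell^2$ norm and scalar product on level $n$, and $\nabla_sg(x)=g(x)-g(x-s)$.

Points of $\mathbb L$ far enough from the lines $k=\theta_\pm n$ and between them are sums of main steps. Ordering these steps by decreasing slope shows that $E>0$ at all such points of $\mathcal C$.

## 4 The phase portrait

Along (3) we have $\dot H=-p\dot\theta$. So on a phase, and also in the flat case, $f=H(\theta,-f')$. Equivalently,
$$\sum_sa_s(\theta)\exp\big(-if-(j-\theta i)f'\big)=1.\tag{10}$$

We use the classical description of an isolated zero of an analytic planar field with eigenvalues $\mu\ge0>\mu'$ [6, Theorems 2.15 and 2.19]:

- There is an analytic invariant *strong curve*, tangent to the eigendirection of $\mu'$.
- There is a smooth invariant *weak curve*, tangent to the eigendirection of $\mu$, and analytic if $\mu>0$. Every orbit leaving the zero lies on it.
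- An orbit converging to the zero lies on the strong curve, or else $\mu=0$ and the orbit can be taken as one half of the weak curve.

**Proposition 4 (Phases).** *Suppose that the recurrence is not flat. Then $F$ has finitely many zeros and the arcs exist. Each phase is an open interval with its source as one end, and the phases cover $I$ up to a finite set. At the source of a phase:*

1. *if it is an end of $I$, then all main $a_s$ are positive, $f$ has a finite limit, and $f''\to-\infty$;*
2. *if it is inner, then $f$ is $C^1$ and smooth up to the source from each side, and $v'\to\mu$ in the phase. If the phase is not resonant, $f$ is smooth near the source.*

*Proof.* **Edges.** By symmetry, consider $\theta_-$. As $\theta\to\theta_-$ with $p=p_0(\theta)$, the law $\pi$ concentrates on the steps parallel to the edge. Suppose that their $a_s$ vanish at $\theta_-$. Then their ratios $a_s'/a_s$ tend to $+\infty$, while the other ratios are bounded below. So $F\to-\infty$, and the edge is not a source.

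Otherwise put $z=e^{p/q}$, where $q$ is the denominator of $\theta_-$. Then $\Lambda-\theta_-p$ and the field (3) are analytic in $(\theta,z)$ near $(\theta_-,0)$. The curve $\dot\theta=0$ is an analytic graph $\theta=\theta_0(z)$. Hence $F$ is analytic in $z$, and its zeros do not accumulate at the edge. So $F$ has finitely many zeros.

Suppose that the edge is a source. The eigenvalues at $(\theta_-,0)$ are $-1$ and $F(\theta_-)/q\ge0$, and the weak curve is a graph $\theta=\Theta(z)$. On it, $\dot\theta=\Theta'(z)z\dot p/q=o(\dot p)$ and $\Theta-\theta_0=O(\dot\theta)$. Therefore $\dot p\sim F(\theta_0(z))>0$. The equation $\ddot\theta=(\Lambda_{\theta p}-1)\dot\theta+\Lambda_{pp}\dot p$, integrated from $t=-\infty$, gives $\dot\theta>0$. This orbit is the arc. On it $P'=\dot p/\dot\theta\to+\infty$, and $H$ converges because $(\theta-\theta_-)p=O(z\log z)$.

**Walls.** If $F(0)>0$, the arc is the forward orbit of $(0,p_0(0))$. On it $\theta\sim\Lambda_{pp}Ft^2/2$ and $p-p_0(0)\sim Ft$, so again $P'\to+\infty$.

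**Inner sources.** The linearisation has trace $-1$ and determinant $-\Lambda_{pp}F'\le0$. Since $\Lambda_{pp}>0$, the weak curve is a graph $p=P(\theta)$. Expanding $P'\dot\theta=-\Lambda_\theta(\theta,P)$ around $p_0(\theta)$ gives $(1+\mu+o(1))\dot\theta=\Lambda_{pp}F$. So the weak curve provides an arc on each side where the sign condition holds.

**Ends of arcs.** A rightward arc lies above the graph of $p_0$. Over a compact subset of $I^\circ$, the slope $dp/d\theta$ is bounded where $p\ge p_0+1$, so $p$ stays bounded. If the arc ends at $\theta_1\in I^\circ$, it therefore tends to $(\theta_1,p_0(\theta_1))$, and $H\to\ell(\theta_1)$. The time derivative of $p-p_0(\theta)$ tends to $F(\theta_1)$, which forces $F(\theta_1)\le0$. Leftward arcs are symmetric. Consequently some arc lies above every $\theta$ with $F(\theta)\neq0$, and $f$ is locally Lipschitz in $I^\circ$.

**Comparing arcs.** Two arcs with the same direction are disjoint, so their values of $H$ never coincide. The value of a rightward arc minus that of a leftward arc is strictly decreasing. So there are finitely many ties. Since $H>\ell$ on an arc and $H=\ell$ at its inner ends, it also follows that an arc which wins at $\theta$ wins between its source and $\theta$.

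In particular, $f=\ell$ at the inner source of a phase. The arc that wins on the other side must then have an end at this source. It lies on the weak curve or on the strong curve, and the second case is resonance. ∎

**Lemma 5 (Upper bounds).**

1. *Locally uniformly in $I^\circ$, we have $E(n,k)\le e^{nf(\theta)+o(n)}$.*
2. *Let $Q$ be the segment joining a point of a phase to its source, or, in the flat case, a segment of $I^\circ$. Then $E(n,k)\le Cn^Ce^{nf(\theta)}$ on a neighbourhood of $Q$ in $I$.*

*Proof.* (1) Fix $\varepsilon>0$. Near an end of $I$, each main $a_s$ either has a positive limit or tends monotonically to $0$. So there are points $\theta_1,\theta_2$, arbitrarily close to the two ends, beyond which $a_s$ is at most $e^\varepsilon$ times its value there. Let $g=f$ on $[\theta_1,\theta_2]$, extended by its tangent lines.

For $g$, the left side of (10) is at most $e^\varepsilon$ almost everywhere. This expression is convex in $(g,g')$. So for a mollification $\tilde g\le g+\varepsilon$, it is at most $e^{2\varepsilon}$ on all of $I$. Then $\Omega=e^{n\tilde g(\theta)+3\varepsilon n}$ is a *supersolution* for large $n$, meaning that $\sum_sc_s(x)\Omega(x-s)\le\Omega(x)$. By induction, $E\le C\Omega$.

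(2) Starting from $Q$, continue past the source through the next phase whenever its arc runs into that source, and repeat. The process stops at an end of $I$, or at an inner source of both adjacent phases. Enlarge the resulting segment slightly within $I$, and call it $Q'$. In the flat case, simply enlarge $Q$.

By Proposition 4, near $Q'$ the function $f$ is $C^1$ in $I^\circ$ and $f''$ is bounded above. Moreover $G=\operatorname{dist}(\cdot,Q')^2$ satisfies $vG'\ge0$ and $G'^2=4G$. For small $\varepsilon$, the function $g=f+\varepsilon G$ therefore satisfies
$$H(\theta,-g')=f-\varepsilon vG'+O(\varepsilon^2G'^2)\le g.$$
By Taylor's formula and the upper bound on $g''$, the function $e^{ng(\theta)}$ is a supersolution near $Q'$ up to a factor $1+O(1/n)$. On an edge this holds by continuity, since only parallel steps contribute there. Hence $n^Ce^{ng(\theta)}$ is a supersolution for large $C$. By (1), it dominates $E$ on the lateral sides of a slightly larger sector. Induction on $n$ concludes. ∎

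## 5 The random walk

### 5.1 Setup of the walk

Consider targets $X\in\mathcal C$ whose level $N$ tends to infinity. To each we attach a positive function $h$ on $\mathcal C$ and a curve $k=\gamma(n)$ through $X$. All estimates concern levels $n\le N+O(1)$ and are uniform in $N$. Put
$$t=\log(n/N),\quad y=k-\gamma(n),\quad \eta=y/n,\quad u=Eh,\quad w_s(x)=c_s(x+s)\frac{h(x+s)}{h(x)}.$$
Then $u(x)=\sum_sw_s(x-s)u(x-s)$. The *window* is $\mathcal W=\{x\in\mathcal C:|y|\le n^{3/5}\}$.

**Condition C (Almost stochastic weights).** For small $|\eta|$ and large $n$, we have $x+s\in\mathcal C$ and
$$w_s=W_s(t,\eta)+W^1_s(t,\eta)/n+O(n^{-2}).$$
The functions $W_s$, $W_s^1$ and $\gamma'$ are bounded, as are their derivatives in $(t,\eta)$. With $\iota(t)=\sum_siW_s(t,0)$,
$$\sum_sW_s=1+O(\eta^3),\qquad\sum_sW^1_s(t,0)=0,\qquad\sum_sW_s\,(j-i\gamma')=\iota\,\kappa(t)\,\eta+O(\eta^2),$$
where $\kappa(t)\le1/4$ for $t\le-C$. For $t\ge-1$, the direction $\gamma(n)/n$ stays in a compact subset of $I^\circ$, and $W_s(t,0)\ge c$ for $s$ in a fixed generating set $S_0$ of $\mathbb L$.

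**Condition D (Negligible sides).** We have $u(x)\le Ce^{-n^c}$ when $|y|=n^{3/5}+O(1)$ and $n\ge m_0$, for some $m_0=m_0(N)$.

Define
$$\rho(t)=\exp\int_t^0\kappa,\qquad \sigma^2(t)=\frac1\iota\sum_sW_s(t,0)(j-i\gamma')^2,\qquad \Sigma_0=\int_{-\infty}^0e^t\rho^2\sigma^2\,dt.$$
Then $\rho\le Ce^{-t/4}$ and $c\le\Sigma_0\le C$. The weighted law of the walk when it first passes level $m$ is
$$\nu_m(\psi)=\sum_{x,s:\ n\le m<n+i}E(x)\,c_s(x+s)\,(h\mathbf 1_{\mathcal W}\psi)(x+s).$$
With $\mathcal L\psi(x)=\sum_sw_s(x)\psi(x+s)-\psi(x)$, the recurrence gives
$$\nu_m(\psi)-\nu_{m-1}(\psi)=\big(u,\mathcal L(\mathbf 1_{\mathcal W}\psi)\big)_m,\qquad (u,\mathbf 1_{\mathcal W})_m\le\nu_{m-1}(1).\tag{11}$$
In the window, $\mathcal L1=O(n^{-6/5})$. Under Conditions C and D we thus obtain, for large $m$ with $m_0\le m\le m'$,
$$\nu_{m'}(1)=\big(1+O(m^{-1/5})\big)\nu_m(1)+O(e^{-m^c}).\tag{12}$$

### 5.2 The local limit theorem

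**Proposition 6.** *Assume Conditions C and D, with $m_0\to\infty$ and $m_0=o(N)$. Assume also that $\rho(\log(m_0/N))\,m_0^{3/5}=o(\sqrt N)$ and $\nu_{m_0}(1)\ge c$. Then*
$$u(X)\sim\frac{D\,\nu_{m_0}(1)}{\iota(0)\sqrt{2\pi N\Sigma_0}}.\tag{13}$$

*Proof.* **Central limit theorem.** For a fixed real $z$, let
$$\psi=\exp\Big(\mathrm i z\frac{\rho y}{\sqrt N}+\frac{z^2}2\int_{-\infty}^te^{t'}\rho^2\sigma^2\,dt'\Big).$$
A step changes $\rho y$ by $\rho\,(j-i\gamma'-i\kappa\eta+O(1/n))$. In the window, this increment has weighted mean $O(\rho n^{-4/5})$ and weighted second moment $\rho^2(\iota\sigma^2+O(n^{-2/5}))$. Since $\rho/\sqrt N\le Cn^{-1/2}$, Taylor's formula gives $\mathcal L\psi=O(n^{-6/5})$.

Also $\psi\to1$ on the support of $\nu_{m_0}$. So (11) and (12) give $\nu_N(\psi)\sim\nu_{m_0}(1)$. Hence, under $\nu_N/\nu_{m_0}(1)$, the variable $y/\sqrt{N\Sigma_0}$ is asymptotically standard normal.

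**An averaged gradient bound.** Let $g=u\mathbf 1_{\mathcal W}/\nu_{m_0}(1)$, on levels $n\ge N/2$. Its $\ell^1$ norm on each level is bounded. By Condition D, it satisfies the recurrence up to errors smaller than any power of $N$, which we omit. Write
$$g(x)=Z(x)\sum_sq_s(x)g(x-s),\qquad\text{with }\sum_sq_s=1.$$
Near the window and for $e\in S$, Condition C gives
$$Z=1+O(1/N),\qquad\nabla_eZ=O(N^{-9/5}),\qquad\nabla_eq_s=O(1/N).$$

Let $G_n=\sum_{e\in S}\|\nabla_eg\|_n^2$. Since $S_0$ generates $\mathbb L$, any fixed difference of $g$ is controlled by the differences along $S_0$ on nearby levels. Take a smooth nonzero $\chi$ with values in $[0,1]$, supported in $(1/2,1)$. Multiply the identity
$$\sum_sq_s(x)\,\nabla_sg(x)^2=\sum_sq_s(x)g(x-s)^2-(2/Z-1)g(x)^2$$
by $\chi(n/N)^2$ and sum over $x$. This gives
$$T:=\sum_n\chi^2G_n\le\frac CN\sum_n\chi\|g\|_n^2+\frac CN.$$
On each level we have Nash's inequality $\|g\|_2^3\le2\|g\|_1^2\|\nabla_{(0,D)}g\|_2$. With Hölder's inequality, it yields $T\le CN^{-1/3}T^{1/3}+C/N$, so $T=O(N^{-1/2})$. Thus $G_n=O(N^{-3/2})$ on some block of consecutive levels below $N$, of any prescribed length.

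**Propagation.** Differencing the recurrence gives
$$\frac{\nabla_eg(x)}{Z(x)}=\sum_sq_s(x)\nabla_eg(x-s)-\sum_s\nabla_eq_s(x)\,\nabla_sg(x-e)-\nabla_e(1/Z)(x)\,g(x-e).$$
Let
$$\mathcal G_m=\sum_e\sum_{x,s:\ n\le m<n+i}q_s(x+s)\nabla_eg(x)^2,$$
so that $G_m/2\le\mathcal G_m\le C\max_{m-C\le n\le m}G_n$. Squaring the previous identity and using Jensen's inequality, we get
$$\mathcal G_m-\mathcal G_{m-1}\le\frac CN\max_{m-C\le n\le m}G_n+CN^{-13/5}.$$
By Grönwall's lemma, $G_n=O(N^{-3/2})$ from the block up to level $N+O(1)$.

**Conclusion.** By Cauchy–Schwarz, $|g(x)-g(X)|\le C\sqrt{\varepsilon/N}$ when $n=N+O(1)$ and $|y|\le\varepsilon\sqrt N$. Hence the normalised $\nu_N$-mass of $\{|y|\le\varepsilon\sqrt N\}$ is
$$\big(g(X)+O(\sqrt{\varepsilon/N})\big)\,\frac{2\varepsilon\sqrt N\,\iota(0)}D\,(1+o(1)).$$
Compare this with the normal law and let $\varepsilon\to0$. ∎

**Lemma 7 (The limiting mass).** *Assume Condition C, and that $h$ and $\gamma$ converge pointwise to $h^*$ and $\gamma^*$. Assume that $Eh^*>0$ at infinitely many points with $|k-\gamma^*(n)|\le\sqrt n$. Define $\nu_m^*$ from $h^*$ and $\gamma^*$. Then $\liminf_m\nu_m^*(1)>0$.*

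*If Condition D holds with bounded $m_0$, then $\nu^*_m(1)$ has a finite limit $\mathcal K$, and (13) holds with $\mathcal K$ in place of $\nu_{m_0}(1)$.*

*Proof.* Where $\kappa\le1/4$, the weighted mean increment of $y^2n^{-11/10}$ in the window is at most $Cn^{-11/10}$. So for large $C'$ and large $n$, the function $\psi=1-y^2n^{-11/10}-C'n^{-1/10}$ satisfies $\mathcal L\psi\ge0$ wherever $\psi>0$. Its positive part is supported in $\mathcal W$ and satisfies $\mathcal L\psi_+\ge0$. By (11), $\nu_m^*(\psi_+)$ is nondecreasing for large $m$. It is positive for some such $m$, and $\psi_+\le1$. This proves the first claim.

Letting $N\to\infty$ in (12) shows that $\nu_m^*(1)$ converges. It also shows that $\nu_{\lfloor\log N\rfloor}(1)$ has the same limit. Apply Proposition 6 with $m_0=\lfloor\log N\rfloor$. ∎

## 6 Non-resonant phases and the flat case

Let $X=(N,N\theta)$, with $\theta$ in a compact subset of a phase whose source is not a wall. If the source is inner and the phase is not resonant, this subset may contain the source. In the flat case it is any compact subset of $I^\circ$. It suffices to treat sequences along which $\theta$ converges.

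Let $(\theta_t,p_t)$ be the orbit of (3) through $(\theta,-f'(\theta))$ at time $0$. It is constant in the flat case. Below, $\Lambda$ and its derivatives are evaluated on this orbit, and a star denotes a limit as $t\to-\infty$.

**A Riccati equation.** Differentiating $f=H(\theta,-f')$ twice shows that $R_0=-f''(\theta_t)$ solves
$$\dot R=R-\Lambda_{\theta\theta}-2\Lambda_{\theta p}R-\Lambda_{pp}R^2.\tag{14}$$
Let $\Sigma$ solve $\dot\Sigma=(1+2v')\Sigma-\Lambda_{pp}$ with $\Sigma(0)=1$. It stays positive for $t\le0$. For an edge source we use instead a single positive solution for all targets, shifted in time. Put
$$R=R_0-1/\Sigma,\qquad\kappa=\Lambda_{\theta p}+\Lambda_{pp}R.$$
Since $1+v'=\Lambda_{\theta p}+\Lambda_{pp}R_0$, the function $R$ also solves (14), and
$$\dot\Sigma=(2\kappa-1)\Sigma+\Lambda_{pp}.\tag{15}$$

We claim that $R$ converges. At an inner source, $\Sigma\to\Lambda_{pp}^*/(1+2\mu)$, so $R$ converges and $\kappa\to-\mu$. The flat case is the same, with $\mu=0$.

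At an edge, (14) tends to $\dot R=R-\Lambda^*_{\theta\theta}$, whose equilibrium attracts in backward time. So some solution $R_1$ converges to $\Lambda_{\theta\theta}^*$. If $R\neq R_1$, then $1/(R_0-R_1)$ and $1/(R-R_1)$ solve the same linear equation, whose nonzero homogeneous solutions grow like $e^{(1+o(1))|t|}$. The first is bounded, so the second tends to infinity. Hence $R\to\Lambda_{\theta\theta}^*$ and $\kappa\to0$.

In all cases $\Sigma$ is bounded, and the convergence is uniform in the target. It is exponentially fast if the source is simple.

**The tilt.** Take $\gamma(n)=n\theta_t$, so that $\gamma'=\Lambda_p$. With $\beta_t$ to be chosen, set
$$\Phi=-nf(\theta_t)+p_ty+\frac{Ry^2}{2n},\qquad h=\exp\Big(\Phi-\int_{-\log N}^t\beta_{t'}\,dt'\Big).$$
Then
$$\Phi_k=p_t+R\eta,\qquad \Phi_n=-\Lambda+(\dot p-R\Lambda_p)\eta+\tfrac12(\dot R-R)\eta^2.$$
By (3) and (14), $\Phi_n+\Lambda(k/n,\Phi_k)=O(\eta^3)$. Hence $W_s=\pi_s(\theta_t+\eta,p_t+R\eta)+O(\eta^3)$.

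All derivatives of $\Lambda$ are polynomials in the $\pi_s$, in $1/\iota$ and in the derivatives of the $\log a_s$. So they are bounded uniformly in $p$, and this expansion is uniform even near an edge. The requirement $\sum_sW_s^1(t,0)=0$ reads
$$\iota\beta_t=B+\Big\langle\frac{a_s'}{a_s}(j-\theta_ti)\Big\rangle+\frac R2\langle\bar\jmath^{\,2}\rangle+\dot p\,\Big\langle i\Big(\bar\jmath+\frac{vi}2\Big)\Big\rangle.\tag{16}$$
With this choice, Condition C holds with $\sigma^2=\Lambda_{pp}$. Integrating (15) gives $\Sigma_0=\Sigma(0)$.

Next, we have $\dot p=R_0v$, and
$$\dot\iota=\big\langle i\,(v\,a_s'/a_s+\dot p\,(j-\theta_ti))\big\rangle,\qquad \dot\Sigma/\Sigma=2\Lambda_{\theta p}+\Lambda_{pp}(R+R_0)-1.$$
Combining these with (2), (16) and $j-\theta_ti=\bar\jmath+vi$ yields
$$\beta_t-\frac d{dt}\log\big(\iota\sqrt\Sigma\big)=A(\theta_t)+\frac12.\tag{17}$$
It follows that $\beta_t\to\beta^*=\alpha^*+\frac12$. At an edge this is read from (16). At an inner source it follows from (17) and $\Lambda_{pp}f''=\Lambda_{\theta p}-1-\mu$.

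**Proof of Theorem 1 without resonance.** So far we have not used non-resonance. Under this assumption, Proposition 4 gives $f''(\theta_t+\eta)+R\le-c$ for small $|\eta|$, uniformly in $t\le0$. By Lemma 5,
$$u\le Cn^Ce^{-cy^2/n}$$
for such $\eta$. So Condition D holds with bounded $m_0$.

The function $h$ converges pointwise. At an inner source $\theta^*$, and in the flat case, its limit is
$$h^*=n^{-\beta^*}\exp\big(-n\Lambda^*+p^*k+R^*(k-n\theta^*)^2/2n\big).$$
At an edge $\theta^*$, the limit is $n^{-\beta^*}e^{-nf(\theta^*)}$ on the edge and $0$ elsewhere, and $E>0$ at the multiples of a main step along that edge. So Lemma 7 applies. Together with (17), it gives
$$\frac{E(X)}{e^{Nf(\theta)}}\sim\frac{D\mathcal K\,\exp\int_{-\log N}^0\beta_t\,dt}{\iota(0)\sqrt{2\pi N\Sigma(0)}}\sim\frac{D\mathcal K\,\exp\int_{-\log N}^0A(\theta_t)\,dt}{\iota^*\sqrt{2\pi\Sigma(-\log N)}}.\tag{18}$$

In the flat case this is the claim. The constant $\mathcal K$ then depends on the limiting direction. It does so continuously, because (18) holds along every convergent sequence of directions.

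Otherwise, denote the quantity in (18) by $\Omega_N(\theta)$. Its first form shows that it is regularly varying in $N$ with index $\alpha^*$. If the source is simple, then $\beta_t-\beta^*$ is integrable, so $\Omega_N(\theta)/N^{\alpha^*}$ has a positive limit. Since $\Sigma\sim1/(R_0-R^*)$, the second form gives, for bounded $t$,
$$\Omega_{Ne^t}(\theta_t)\sim\Omega_N(\theta)\exp\int_0^tA,\qquad\text{hence}\qquad\Omega_N(\theta_t)\sim\Omega_N(\theta)\exp\int_0^t(A-\alpha^*).$$
This is (6), with $J$ solving (4). At a simple inner source, the second form gives $J=C\exp\int_{\theta^*}^\theta(A-\alpha^*)/v$ uniformly across $\theta^*$, and this function is analytic. ∎

**Remark (The constant at an edge).** At a simple edge source, $\mathcal K$ depends only on the univariate recurrence along the edge. By (18), $J\sim(D\mathcal K/\iota^*)\sqrt{|f''|/2\pi}$ at that edge. For the Harer–Zagier numbers, the Catalan asymptotics give $\mathcal K=1/\sqrt\pi$. Hence $J\sim1/(\pi\sqrt{2\theta})$, in agreement with [7].

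## 7 Resonant phases

We keep the tilt of Section 6. By symmetry, let the phase lie to the right of its source $\theta^*$. By induction along the chain of phases, we may assume that $E\sim\mathcal R(n)J(\theta)e^{nf(\theta)}$ in the incoming phase, with $\mathcal R$ regularly varying of index $\alpha'$. If that phase comes from a wall, we use instead the bound $E\le e^{nf(\theta)-cn^{1/3}}$ from Theorem 2, whose proof is independent of this section.

Write $\xi=k/n-\theta^*$ and $\xi_t=\theta_t-\theta^*$. As $t\to-\infty$, we have $\xi_t\sim c(\theta)e^{\mu t}$ if $\mu>0$. If $\mu=0$, then $\xi_t\sim c|t|^{-1/l}$, where $l+1$ is the order of the zero of $F$. The linear equation for $\Sigma$ gives $\Sigma-\Sigma^*=O(\xi_t)$, and so $\beta_t-\beta^*=O(\xi_t)$.

**The upper levels.** Let $f_1$ and $v_1$ be the values of $H$ and $\dot\theta$ on the strong curve. They are analytic near $\theta^*$, with $v_1'(\theta^*)=-1-\mu$ and $f_1''(\theta^*)=-R^*$. On the left $f=f_1$, and on the right $f\le f_1-c\xi^2$. Taylor's formula gives
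$$f_1(k/n)+\frac\Phi n=\frac{\xi^2-\eta^2}{2\Sigma^*}+O\big(|\xi|^3+|\eta|^3+\xi_t\eta^2\big).\tag{19}$$

Define $m_0$ and $t_0=\log(m_0/N)$ by $m_0^{11/20}\xi_{t_0}=1$. Then $m_0\to\infty$ and $m_0=o(N)$. Consider the sides of the window, for $n\ge m_0$.

- Where $\xi\ge0$, we have $u\le Cn^Ce^{-cy^2/n}$ as before.
- Where $\xi<0$, we have $\eta^2-\xi^2\ge\xi_t|\eta|$, so (19) and Lemma 5 give $u\le Cn^Ce^{-cn^{1/20}}$.

Thus Condition D holds. Moreover $\rho(t_0)=\xi_{t_0}N^{o(1)}$, so $\rho(t_0)m_0^{3/5}=o(\sqrt N)$. To apply Proposition 6, it remains to evaluate $\nu_{m_0}(1)$.

**The lower levels.** Let $h_1=n^{-\beta^*}g_0(k/n)e^{-nf_1(k/n)}$, where $g_0(\theta^*)=1$ and $g_0$ is chosen so that the weights tilted by $h_1$ sum to $1+O(n^{-2})$. This prescribes $v_1g_0'/g_0$ as an analytic function, which vanishes at $\theta^*$ by (16). So $g_0$ exists and is analytic. Let $g_1=\xi+O(\xi^2)$ solve $v_1g_1'+(1+\mu)g_1=0$, and put
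$$Y=n^{1+\mu}g_1(k/n),\qquad\tau=\xi_{t_0}m_0^{-\mu}/\Sigma^*.$$
By (19), $h\sim h_1e^{\tau Y}$ in the window at levels $m_0+O(1)$.

Take a smooth bump function $\chi(k/n)$ with small support, equal to $1$ near $\theta^*$ and monotone on each side. Define $K_m$ like $\nu_m(1)$, with $\chi h_1e^{\tau Y}$ in place of $h\mathbf 1_{\mathcal W}$. By Lemma 5, the points outside the window contribute $o(1)$ at level $m_0$. Hence $\nu_{m_0}(1)=(1+o(1))K_{m_0}+o(1)$.

For the weights tilted by $h_1$, the increments of $Y$ are $O(n^\mu)$ and have mean $O(n^{\mu-1})$. So, as in (11),
$$K_m=\big(1+O(m^{-2}+\tau^2m^{2\mu})\big)K_{m-1}+\mathcal I_m\qquad(m\le m_0),$$
where $\mathcal I_m$ comes from the variation of $\chi$. Note that $\sum_{m\le m_0}\tau^2m^{2\mu}=O(m_0^{-1/10})$.

The part of $\mathcal I_m$ coming from the right of $\theta^*$ is exponentially small in $m$. The part on the left is a Riemann sum in the incoming phase. As $m\to\infty$, it equals
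$$\mathcal R(m)\,m^{-\beta^*}\Big(\frac1D\int_{\xi<0}Jg_0\,\iota\,v_1\chi'\,e^{\tau m^{1+\mu}g_1}\,d\xi+o\big(e^{-c\tau m^{1+\mu}}\big)\Big).$$
The integrand is nonnegative, and $g_1<0$ on its support.

By Karamata's theorem [2, §1.5], $U(m)=1+\sum_{n\le m}\mathcal R(n)n^{-\beta^*}$ is regularly varying of index $\max(0,\alpha'+1-\beta^*)$. In the wall case we put $U=1$. We claim that
$$K_{m_0}\sim C\,U\big(\tau^{-1/(1+\mu)}\big)\qquad\text{with }C>0.\tag{20}$$
If $U$ is unbounded, this is the Abelian theorem for Laplace transforms [2, Theorem 1.7.1], since $\tau m_0^{1+\mu}\to\infty$. If $U$ is bounded, then $K_{m_0}$ converges by dominated convergence. Its limit is positive by the first part of Lemma 7, because $h_1\sim h^*$ in the limiting window.

By Proposition 6, formula (18) therefore holds with $\mathcal K$ replaced by (20). If $\mu=0$, then $\tau\sim c(\log N)^{-1/l}$, so the new factor is slowly varying and independent of $\theta$. If $\mu>0$, then $\tau\sim c(\theta)N^{-\mu}$ with $c(\theta_t)=c(\theta)e^{\mu t}$. The new factor then shifts $\alpha$ by the stated amount, both in (6) and in (4). This completes the proof of Theorem 1. ∎

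## 8 Walls

### 8.1 Approximate solutions

Dividing $E$ by $e^{n\ell(0)-kp_0(0)}$, we may assume that $\ell(0)=p_0(0)=0$. Then $\pi_s=a_s(0)$, $\langle j\rangle=0$ and $\sum_sa_s'(0)=-\iota F$. The description of the arc gives
$$f(\theta)=-\tfrac23(\omega\theta)^{3/2}+O(\theta^2),\qquad\lambda t(\theta)=\sqrt{\omega\theta}+O(\theta).\tag{21}$$

Fix a small $\delta>0$. In Sections 8.1 and 8.2, all functions live on $\mathcal C_\delta=\{x\in\mathcal C:k\le\delta n\}$ and vanish elsewhere. Put
$$\Gamma(n)=n^\beta e^{3\lambda\zeta_1n^{1/3}},\qquad u=E/\Gamma,\qquad w_s(x)=c_s(x+s)\,\Gamma(n)/\Gamma(n+i).$$
Define $\mathcal L$ as before, and $\mathcal L^*g(x)=\sum_sw_s(x-s)g(x-s)-g(x)$. By Lemma 5 and (21), $0\le-\mathcal L^*u\le e^{-cn}$ for large $n$. The pairing
$$[g,h]_m=\sum_{x,s:\ n\le m<n+i}g(x)w_s(x)h(x+s)$$
satisfies
$$[g,h]_m-[g,h]_{m-1}=(g,\mathcal Lh)_m-(\mathcal L^*g,h)_m.\tag{22}$$

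The functions $\varphi_r(z)=\operatorname{Ai}(\zeta_r+z)/\operatorname{Ai}'(\zeta_r)$ form an orthonormal basis of $L^2(0,\infty)$. They are the Dirichlet eigenfunctions of $-\partial_z^2+z$, with eigenvalues $-\zeta_r$. The functions $V$ and $\hat V$, extended by $0$ for $k<0$, are harmonic for their walks on $k\ge0$. By the renewal theorem for bounded ladder heights, each equals $k+\text{constant}+O(e^{-ck})$. With $\epsilon=n^{-1/3}$, set
$$\phi=\epsilon^{1/2}\varphi_1\big(\omega\epsilon V(k)\big),\qquad h_r=\frac{D\omega}\iota\,\epsilon^{1/2}\varphi_r\big(\omega\epsilon\hat V(k)\big).$$
Riemann sums give $[\phi,h_r]_n=\mathbf 1_{r=1}+O(\epsilon)$.

**Lemma 8.** *For each fixed $r$,*
$$\|\mathcal L^*\phi\|_n=O(1/n),\qquad\big\|\mathcal Lh_r-\iota\lambda(\zeta_r-\zeta_1)\epsilon^2h_r\big\|_n=O(1/n),\qquad(\phi,\mathcal Lh_1)_n=O(n^{-4/3}).$$

*Proof.* Expand in $\epsilon$ at fixed $z=\omega\epsilon\hat V(k)$, using
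$$w_s=\pi_s+\frac{a_s'(0)(k+j)+b_s(0)}n-\pi_si\,(\lambda\zeta_1\epsilon^2+\beta\epsilon^3)+O\big(\epsilon^4(1+z^2)\big).$$
We omit the prefactor of $h_r$ and write $\varphi=\varphi_r$. The term of order $\epsilon$ in $\mathcal Lh_r$ vanishes because $\hat V$ is harmonic. The term of order $\epsilon^2$ is
$$\iota\lambda(\varphi''-z\varphi-\zeta_1\varphi)=\iota\lambda(\zeta_r-\zeta_1)\varphi.$$
With $m_1=\sum_sja_s'(0)$, the term of order $\epsilon^3$ is
$$(m_1+\iota Fk_0+B-\iota\beta)\varphi+m_1z\varphi'-\langle ij\rangle\lambda\zeta_1\omega\varphi'+\tfrac16\langle j^3\rangle\omega^3\varphi'''-\iota\big(\tfrac16\varphi+\tfrac13z\varphi'\big).$$
The remainder is $O(\epsilon^4e^{-z}+\epsilon^3e^{-ck})$, where the second bound uses $\varphi''(0)=0$. This proves the second estimate, and the first is symmetric.

For the third, use $\int z\varphi_1\varphi_1'=-\frac12$, $\int\varphi_1\varphi_1'=0$ and $\int\varphi_1\varphi_1'''=\frac12$. The term of order $\epsilon^3$ is orthogonal to $\varphi_1$ exactly when $\beta$ is given by (7). ∎

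### 8.2 Near the wall

Let $\mathcal E_n(g)=\|\sqrt\theta\,g\|_n^2+\sum_{s\text{ main}}\|\nabla_sg\|_n^2$. Let $\bar{\mathcal E}_n$ be the sum of $\mathcal E_m$ over $n-C\le m\le n$, for a large constant $C$.

**Lemma 9.** *For every $\varepsilon>0$ there are $r_0$ and $C'$ such that, for large $n$ and every $g$,*
$$\|g\|_n^2\le\varepsilon n^{2/3}\bar{\mathcal E}_n+C'\sum_{r\le r_0}[g,h_r]_n^2.$$

*Proof.* From two lattice points at bounded distance start two short backward paths of main steps that meet. If one of these paths leaves $\mathcal C_\delta$, there are two cases. Near $k=\delta n$, the term $\theta g^2$ controls $g^2$. Near the wall, a few backward steps lead from either point to a zero of $g$. So $\bar{\mathcal E}_n$ controls the squared norms of all fixed differences of $g$ on the last few levels.

Interpolate $\epsilon^{-1/2}g(n,\cdot)$ linearly in $z=\omega\epsilon(k+D)$. This gives $\hat g\in H^1_0(0,\infty)$, with norm comparable to $\|g\|_n$, such that
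$$\int(\hat g'^2+z\hat g^2)\le Cn^{2/3}\bar{\mathcal E}_n,\qquad\int\hat g\varphi_r=[g,h_r]_n+O\big(\bar{\mathcal E}_n^{1/2}\big).$$
Expand $\hat g$ in the basis $(\varphi_r)$ and use $-\zeta_r\to\infty$. ∎

**Lemma 10.** *Let $m_0$ be large and $C_0\ge1$. Suppose that $\|\mathcal L^*\tilde u\|_n\le e^{-cn}$ for $n>m_0$, and that $\|\tilde u-\phi\|_n\le C_0m_0^{-1/3}$ for $m_0-\max i<n\le m_0$. Then there is $K=1+O(C_0m_0^{-1/3})$ such that $\|\tilde u-K\phi\|_n=O(C_0n^{-1/3})$. The implied constants do not depend on $m_0$ or $C_0$.*

*Proof.* Let $M_m$ be $C_0$ plus the maximum of $\|\tilde u\|_n$ from the initial levels up to level $m$. Let $K_m=[\tilde u,h_1]_{\max(m,m_0)}$, and put $g=\tilde u-K_n\phi$. By (22) and Lemma 8, $K_m-K_{m-1}=O(M_m/m)$. Hence $\|\mathcal L^*g\|_m=O(M_m/m)$.

For $r\ge2$, apply (22) to $h_re^{3\lambda(\zeta_1-\zeta_r)n^{1/3}}$. The exponential cancels the term of order $\epsilon^2$ in Lemma 8, and summing gives $[\tilde u,h_r]_m=O(m^{-1/3}M_m)$. Therefore $[g,h_r]_m=O(m^{-1/3}M_m)$ for each $r\ge1$.

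With $Z(x)=\sum_sw_s(x-s)$, we have
$$\sum_sw_s(x-s)(\nabla_sg)^2+(2-Z)g^2=\sum_sw_s(x-s)g(x-s)^2-2g\,\mathcal L^*g.$$
Here $Z\le1-c\theta+C\epsilon^2$ and $\sum_sw_s(x)\le1+C\epsilon^2$. Multiply by $e^{n^{1/3}}$ and sum over the levels $m_0<n\le m$:
$$e^{m^{1/3}}\|g\|_m^2+c\sum_ne^{n^{1/3}}\mathcal E_n\le Ce^{m^{1/3}}m^{-2/3}M_m^2+C\sum_ne^{n^{1/3}}n^{-2/3}\|g\|_n^2.$$
On the first few levels, the recurrence gives $\|g\|_n=O(m_0^{-1/3}M_n)$ directly. On the others, Lemma 9 with small $\varepsilon$ absorbs the last sum into the other terms. Thus $\|g\|_m=O(m^{-1/3}M_m)$.

Inserting $\tilde u=K_n\phi+g$ in (22) now gives $K_m-K_{m-1}=O(m^{-4/3}M_m)$, by Lemma 8. So $M_m\le CC_0+Cm_0^{-1/3}M_m$, and $M_m=O(C_0)$. The claims follow with $K=\lim K_m$. ∎

*Proof of (8).* Lemma 10, with $C_0$ large, gives $u=K\phi+g$ with $\|g\|_n=O(n^{-1/3})$.

To see that $K>0$, let $\tilde u$ solve $\mathcal L^*\tilde u=0$, with initial values $\phi\mathbf 1_{k\le\sqrt n}$ just below a large level $m_0$. By Lemma 10 with $C_0=1$, its constant is positive. Since $u>0$ on the initial support, we have $\tilde u\le Cu$ on all later levels. Hence $K>0$.

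It remains to bound $g$ pointwise. We have $g(x)=\sum_s\pi_sg(x-s)+O(kn^{-4/3}+n^{-1})$. Iterate this $\lfloor n^{2/3}\rfloor$ times along the backward walk, killed when $k<0$. The probability of surviving $l\ge1$ steps is $O((k+1)/\sqrt l)$ [16, Theorem 5.1.7]. The expected height on the event of survival is at most $V(k)$. Hence $g(n,k)=O((k+1)n^{-2/3})$ for $k=O(n^{1/3})$. In this range $\phi\ge c(k+1)n^{-1/2}$, so $u\sim K\phi$. ∎

### 8.3 Away from the wall

*Proof of (9).* Let $\Omega$ be the right side of (9). The functions $f$ and $t$ are analytic in $\sqrt\theta$ near $0$. By (4), so is $\theta^{1/4}J$, and it does not vanish.

Fix $\theta_1<\theta_2$ in the phase, both beyond the compact set considered. Take $M$ large, then $n_0$ large, and let
$$\mathcal D=\{n\ge n_0,\ Mn^{1/3}\le k\le\theta_2n\}.$$
Compare (8) and (21) with
$$\operatorname{Ai}(\zeta_1+z)=\frac{1+O(z^{-1/2})}{2\sqrt\pi\,z^{1/4}}\exp\big(-\tfrac23z^{3/2}-\zeta_1z^{1/2}\big).$$
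For a suitable normalisation of $J$, this gives $E/\Omega=1+O(M^{-1/2})$ along the lower side of $\mathcal D$.

In $\mathcal D$, Taylor's formula gives
$$\sum_sc_s(x)\,\Omega(x-s)/\Omega(x)=1+O(n^{-1/3}/k).$$
Indeed, the leading term is $1$ by (10). The first-order corrections are $O(n^{-1/6}k^{-1/2})$. Their mean vanishes, by (4) and because $ne^{-t(\theta)}$ is constant along rays. Their squares and the higher Taylor terms are $O(n^{-1/3}/k)$.

Since $v\ge c\sqrt\theta$, the function $\Xi=n^{1/6}k^{-1/2}$ decreases along rays at a rate of at least $cn^{-1/3}/k$ per level. Hence $\Omega_+=\Omega e^{-C\Xi}$ is a supersolution in $\mathcal D$ and $\Omega_-=\Omega e^{C\Xi}$ is a subsolution, for a constant $C$ independent of $M$. For small $\varepsilon$, the function
$$\Omega_0=\Omega_+\cdot\big(ne^{-t(\theta)}\big)^{-1}\exp\big(\varepsilon n(\theta-\theta_1)_+^3\big)$$
is also a supersolution. Indeed, the middle factor is constant along rays. The last one contributes at most $-c\varepsilon(\theta-\theta_1)_+^2+O(n^{-3/2})$, because $v\ge c$ on $[\theta_1,\theta_2]$.

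By Lemma 5, a multiple of $\Omega_0$ dominates $E$ and $\Omega_-$ on the upper side of $\mathcal D$ and on its initial levels. Induction on $n$ gives, throughout $\mathcal D$,
$$(1-CM^{-1/2})\Omega_--C_M\Omega_0\le E\le(1+CM^{-1/2})\Omega_++C_M\Omega_0.$$
On the compact set, $\Omega_\pm\sim\Omega$ and $\Omega_0=o(\Omega)$. Let $M\to\infty$. ∎

## 9 Arbitrary degrees

*Proof of Theorem 3.* Let $p$ be the parameter attached to the target $X$. Take
$$h=\iota(n,p)^{-1/2}\exp\Big(pk-\int_0^n\Lambda\,dr\Big),\qquad\gamma(n)=\int_0^n\Lambda_p\,dr.$$
The derivatives of $\log c_s$ with respect to $\log r$ are bounded. So are those of $\Lambda$ and $\pi_s$, uniformly in $p$. With primes denoting $\partial_r$, the midpoint rule gives
$$w_s=\pi_s+\frac i2\big(\pi_s'-\pi_s\iota'/\iota\big)+O(n^{-2}).$$
The middle terms sum to zero, and the weights do not depend on $k$.

Write $p=\tilde p-d_2\log N$. For bounded $\tilde p$ and fixed $t$, the law $\pi(Ne^t,p)$ is asymptotic to the law on $S_0$ defined by the leading coefficients, with parameter $\tilde p+d_2t$. The resulting limit of $\gamma(N)/N$ increases with $\tilde p$ through the open interval spanned by the slopes of $S_0$. As $\gamma(N)$ is increasing in $p$, the parameter $\tilde p$ of the target stays bounded. So Condition C holds, with $\kappa=0$.

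Up to a bounded factor, $u(x)$ is the probability that the normalised walk visits $x$. The increments of $y$ are bounded and have mean $O(1/n)$. So Azuma's inequality gives Condition D with bounded $m_0$.

Finally, $h$ and $\gamma$ converge pointwise whenever $p$ converges in $[-\infty,\infty]$. If $d_2\neq0$, then $p$ has a fixed infinite limit, and $\gamma^*$ is an edge, on which $h^*>0$. If $d_2=0$, then $\gamma^*$ has a limiting direction in $I^\circ$. In both cases Lemma 7 applies and gives the theorem. ∎

## 10 Conclusion

### 10.1 Other works on recurrences and rays

- Equations (4) and (10) are the transport and eikonal equations of the ray method [12, 15]. Rigorous versions exist for recurrences in one index [5]. Sharp large deviations for Markov processes on a bounded time interval are also classical [22]. Here the time interval has length $\log N$, and the initial condition sits at a singular point of the flow.
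- The tilt goes back to Cramér. A quadratic phase governed by a Riccati equation is borrowed from Gaussian beams [21], and the gradient bound follows Nash [17]. Reading the recurrence as an almost stochastic walk with summable errors is the idea of [7].
- Chassaing, Flin and Zevio [4] obtained the limiting paths, our rays, for several classical triangles.
- The Airy profile at a wall, and the use of sub- and supersolutions there, come from Elvey Price, Fang and Wallner [8]. They obtained $\Theta$-estimates on the wall, and (7) reproduces the exponents found for relaxed trees in [8, 11]. For tree-child networks, full expansions on the wall were obtained recently [23]; see also [20]. Theorem 2 differs in allowing general steps and coefficients, and in covering the directions $k/n>0$.

We know of no earlier theorem that gives asymptotic equivalents for a general class of recurrences with coefficients depending on both indices.

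### 10.2 Generality of the method

Our equivalents are uniform on compact subsets of the phases. We do not describe the transitions between phases, nor the regimes close to an edge, which [7] treats for unicellular maps. At inner sources and walls, and in the flat case, the multiplicative constant depends on the coefficients at every level, and we only obtain it as a limit. We have excluded a wall at an isolated zero of $F$. In Theorem 3 we have excluded dominant steps that generate a proper sublattice.

### 10.3 Outlook

Three extensions remain open: unbalanced degrees with coefficients depending on both indices, coefficients of both signs, and three or more indices. In the last case the flow (3) is no longer planar, and rays need not issue from fixed points. It is not clear that a formula as simple as (6) survives.
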